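\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{The number of exact solitary waves given by the Kudryashov method for nonlinear evolution equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traveling waves of the equations $u_t+u^nu_x+\sum_j\alpha_j\partial_x^{j+1}u=0$ that are polynomials of degree $N$ in the logistic function are counted. For every $n$ and for at least $3/16$ of all degrees $N$, it is proved that the normalized complex waves are finite in number, and that with multiplicities this number is $\binom{(n+1)N-1}{N-1}$. For all large $N$ the same expression gives the number of isolated waves up to a factor $\exp O(N^{0.525})$. Similar formulae are obtained for purely dispersive equations and for equations of Nikolaevskii type. The equations of sixth and seventh order are treated as examples.
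\end{abstract}

\section{Introduction}

Kudryashov \cite{K88} showed that truncated singular expansions give exact solutions of nonintegrable equations. In its present form \cite{K12} his method seeks a traveling wave as a polynomial in the logistic function
\[
Q(z)=\frac1{1+e^z},
\]
and it is equivalent to the tanh method \cite{Malfliet}. The substitution leads to an algebraic system which is usually solvable only for special coefficients of the equation.

Ryabov, Sinelshchikov and Kochanov \cite{RSK} solved such systems for three families of equations, of orders five, six and seven. The last two families belong to the class
\begin{equation}\label{pde}
u_t+u^nu_x+\sum_{j=1}^{nN}\alpha_j\,\partial_x^{j+1}u=0,\qquad \alpha_{nN}\neq0,
\end{equation}
where $N$ is the pole order of the solution. Further equations with logistic solutions were given in \cite{K13}, and the search was automated in \cite{Baldwin}. Another line of work \cite{Er,DK,CMNW} shows that for many such equations every meromorphic traveling wave is elliptic or degenerate elliptic. In these papers the algebraic system is solved for one order at a time. We know of no published result that gives the number of its solutions at high order.

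Our goal is to find this number. After a normalization described below, we compare it with
\[
\binom{(n+1)N-1}{N-1}\quad\text{for all waves},\qquad
\binom{\lfloor((n+1)N-1)/2\rfloor}{\lfloor(N-1)/2\rfloor}\quad\text{for symmetric waves}.
\]
The symmetric waves include all those of the sixth and seventh order families of \cite{RSK}. We prove that these formulae are exact, with multiplicities, for a set of $N$ of lower density at least $3/16$ (Theorem \ref{T1}). For all large $N$ they give the number of isolated waves up to a factor $\exp O(N^{0.525})$ (Theorem \ref{T2}).

The difficulty is to exclude solutions at infinity. Modulo a prime $p=(n+1)N-1-g$, these solutions satisfy a system whose size depends only on the gap $g$. This small system has rational coefficients independent of $p$, and a second reduction, modulo a divisor of $n+1$, shows that it is nondegenerate for every $g$. Excluding solutions by reduction modulo a prime, and bounding the exceptional primes by Macaulay matrices, are ideas taken from work on the Casas-Alvero conjecture \cite{GLSW,SS}.

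Section 2 describes the method. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 returns to the equations of sixth and seventh order, and Section 6 discusses what remains open.

\section{Method applied}

All coefficients are complex. We fix $n\ge1$, take $N\ge2$, and write
\[
d=N-1,\qquad M=(n+1)N-1,\qquad D=\partial_z,\qquad (a)_l=a(a-1)\cdots(a-l+1).
\]
Implied constants may depend on $n$.

\medskip\emph{The first step. Normalization.}

By the balance of dominant terms, a nonconstant solution of Eq.~\eqref{pde} that is polynomial in $Q$ has the form
\[
u=\lambda W(z),\qquad z=kx-\omega t,\qquad W=(-Q)^N+a_{N-1}Q^{N-1}+\dots+a_0,
\]
with $\lambda k\ne0$. One integration gives
\begin{equation}\label{ode}
W^{n+1}=P(D)W+C_1,\qquad P(s)=\sum_{j=0}^{nN}P_js^j,
\end{equation}
where
\begin{equation}\label{par}
\omega=\frac{k\lambda^nP_0}{n+1},\qquad \alpha_j=-\frac{\lambda^nP_j}{(n+1)k^j}.
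\end{equation}
We call $W$ a \emph{profile} if Eq.~\eqref{ode} holds for some $P$ and $C_1$. By \eqref{par}, each profile gives a family of equations with exact solutions, with free parameters $\lambda$ and $k$.

We count profiles with a fixed mean level
\[
b=\tfrac12\bigl(W(+\infty)+W(-\infty)\bigr).
\]
For $n=1$ the value of $b$ is immaterial, since a constant may be added to $W$. A profile is \emph{symmetric} if $W(-z)=(-1)^NW(z)$. When we count symmetric profiles of odd degree we always take $b=0$.

Near the pole of $Q$ we use the variable $\zeta=z-\mathrm i\pi$. Then $Q=1/(1-e^\zeta)$ and $W\sim\zeta^{-N}$.

\begin{lemma}\label{L1}
The polynomial $P$ determines the profile. If $P(-s)=(-1)^{nN}P(s)$, the profile is symmetric.
\end{lemma}

\begin{proof}
Let $W$ and $W_1$ have the same $P$, and suppose that $V=W-W_1\neq0$. Then $V\sim v\zeta^{-i}$ with $v\neq 0$ and $0\le i<N$, and $P(D)V-(W^n+\dots+W_1^n)V$ is constant. The leading terms of this relation and of Eq.~\eqref{ode} give
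\[
i(i+1)\cdots(i+nN-1)=(n+1)\,N(N+1)\cdots(N+nN-1),
\]
which is impossible. For the second claim take $W_1(z)=(-1)^NW(-z)$.
\end{proof}

If Eq.~\eqref{pde} is purely dispersive, that is, $\alpha_j=0$ for odd $j$, then $P$ is even. If $n=1$ and $\alpha_j=0$ for even $j$, as in the Nikolaevskii equation, then replacing $W$ by $W-P_0/2$ makes $P$ odd. So in both cases only symmetric profiles occur.

\medskip\emph{The second step. The divisibility condition.}

For a polynomial $F$ in $Q$ put $\sigma[F](s)=\operatorname{Res}_{\zeta=0}e^{s\zeta}F$. Integration by parts and the substitution $w=e^\zeta-1$ give
\begin{equation}\label{sig}
\sigma[DF]=-s\,\sigma[F],\qquad \sigma[Q^l]=(-1)^l\binom{s-1}{l-1}\quad(l\ge1).
\end{equation}
Thus $\sigma$ maps polynomials in $Q$ onto polynomials in $s$, and its kernel consists of the constants. Define the monic polynomials
\[
R=d!\,\sigma[W]=\sum_{i=0}^dr_is^{d-i},\qquad S=M!\,\sigma[W^{n+1}]=\sum_{l=0}^Mc_ls^{M-l}.
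\]
For fixed $b$ the numbers $r_1,\dots,r_d$ are affine coordinates of $W$. By \eqref{sig}, \emph{$W$ is a profile if and only if $R$ divides $S$}, and then $P(-s)=d!\,S/(M!\,R)$.

The transform of $F(-z)$ is $-\sigma[F](-s)$. So $W$ is symmetric exactly when $r_i=0$ for odd $i$. In that case $c_l=0$ for odd $l$, and $P$ has the parity of $nN$.

To treat both problems together, let $\kappa=1$ when we count all profiles and $\kappa=2$ when we count symmetric ones. Put
\[
X=s^\kappa,\qquad h=\lfloor d/\kappa\rfloor,\qquad H=\lfloor M/\kappa\rfloor,\qquad B=\binom Hh ,
\]
\[
R=s^{d-\kappa h}\tilde R(X),\qquad S=s^{M-\kappa H}\tilde S(X).
\]
If $d$ is odd then so is $M$. It follows that $R\mid S$ if and only if $\tilde R\mid\tilde S$. Write the remainder of $\tilde S$ modulo $\tilde R$ as $\sum_{i=1}^hF_iX^{h-i}$. The profiles are the solutions of
\begin{equation}\label{sys}
F_1=\dots=F_h=0
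\end{equation}
in the $h$ unknown coefficients $\rho_i=r_{\kappa i}$ of $\tilde R$. The words ``isolated'' and ``multiplicity'' refer to this system.

\medskip\emph{The third step. Solutions at infinity.}

We have $c_l=(M)_l\,[\zeta^l](\zeta^NW)^{n+1}$. The coefficient of $\zeta^i$ in $\zeta^NW$ is $r_i/(d)_i$ for $i\le d$, and it is an affine function of $r_1,\dots,r_d$ for $i>d$. Give $r_i$ the weight $i$. Then $c_l$ is the sum of
\begin{equation}\label{top}
c_l^\circ=(M)_l\,[\zeta^l]\Bigl(\sum_{i=0}^d\frac{r_i}{(d)_i}\zeta^i\Bigr)^{n+1},
\end{equation}
which is homogeneous of weight $l$, and terms of lower weight. For $l\le d$ we have $c_l=c_l^\circ$.

Put $S^\circ=\sum c_l^\circ s^{M-l}$. The condition $R\mid S^\circ$ does not involve $b$, and it is preserved when all roots of $R$ are multiplied by the same number. We call $N$ \emph{regular} if its only complex solution is $R=s^d$.

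\begin{lemma}\label{L2}
The multiplicities of the isolated profiles add up to at most $B$. If $N$ is regular, all profiles are isolated and their multiplicities add up to exactly $B$.
\end{lemma}

\begin{proof}
Write $\tilde R=\prod(X-\xi_i)$. The map $\xi\mapsto\rho$ is finite and flat of degree $h!$. As a polynomial in $\xi$, $F_i$ has degree at most $H-h+i$. Its homogeneous part of that degree is the corresponding coefficient in the remainder of $\tilde S^\circ$. By B\'ezout's theorem \cite{Fulton}, the isolated zeros in $\xi$ have total multiplicity at most $\prod_{i}(H-h+i)=h!\,B$. If $N$ is regular, there are no zeros at infinity. Then the zero set is finite and equality holds.
\end{proof}

\emph{The fourth step. Reduction modulo a prime.}

We call an odd prime $p$ \emph{admissible} if $d<p\le M$ and the gap $g=M-p$ satisfies $g\le\min(d,p-2)$. Such a prime is at least $nN$ and exceeds $n+1$.

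\begin{lemma}\label{L3}
Let $p$ be admissible. Then $S$ and $S^\circ$ have coefficients in $\Z_{(p)}[b,r_1,\dots,r_d]$, and modulo $p$
\[
S\equiv(s^p-s)\,T,\qquad S^\circ\equiv s^p\,T,\qquad T=\sum_{l=0}^gc_l^\circ s^{g-l}.
\]
\end{lemma}

\begin{proof}
Since $p$ is odd and $p>d$, formula \eqref{sig} shows that the $a_i$ lie in $\Z_{(p)}[b,r]$. So $S$ is a combination, with coefficients in this ring, of the polynomials
\[
\frac{M!}{l!}(s-1)\cdots(s-l),\qquad 0\le l\le M.
\]
For $l<p$ such a polynomial vanishes modulo $p$. For $l\ge p$ it is divisible by $(s-1)\cdots(s-p)\equiv s^p-s$. Hence $S\equiv(s^p-s)T$ for some $T$ of degree $g$. As $g+1<p$, the coefficients of $T$ are $c_0,\dots,c_g$, and these equal $c_l^\circ$ because $g\le d$. The congruence for $S^\circ$ holds because $p\mid(M)_l$ for $l>g$.
\end{proof}

Put $\Pi=X^p-X$ if $\kappa=1$ and $\Pi=X^{(p-1)/2}-1$ if $\kappa=2$. The roots of $\Pi$ are simple and form a set $\Omega\subset\F_p$. Lemma \ref{L3} becomes
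\begin{equation}\label{red}
\tilde S\equiv\Pi\,\tilde T,\qquad \tilde S^\circ\equiv X^{|\Omega|}\tilde T,\qquad
\tilde T=\sum_{0\le l\le g/\kappa}c^\circ_{\kappa l}X^{H-|\Omega|-l}.
\end{equation}
So for every $h$-element set $\A\subset\Omega$ the polynomial $\tilde R_\A=\prod_{a\in\A}(X-a)$ solves \eqref{sys} modulo $p$.

We have $H-|\Omega|\le g$, and $\binom{L+1}h\le3\binom Lh$ for $L\ge 3h/2$. Hence, if $g=o(N)$ and $N$ is large, the number of these solutions is
\begin{equation}\label{ratio}
\binom{|\Omega|}h\ge3^{-g}B.
\end{equation}

\emph{The fifth step. Return to characteristic zero.}

\begin{lemma}\label{L4}
Fix $b$, and let $p$ be admissible. If $b$ is algebraic, assume that it is integral at $p$; this excludes finitely many primes. Then the number of distinct isolated profiles is at least the number of sets $\A$ for which $\tilde R_\A$ is an isolated solution of \eqref{sys} over $\overline\F_p$.
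\end{lemma}

\begin{proof}
Embed $\mathbb Q(b)$ in a finite extension of $\mathbb Q_p$ so that $b$ lies in its ring of integers $\mathcal O$. The number of isolated solutions is the same over $\mathbb C$ and over $\overline{\mathbb Q}_p$.

Let $\rho^0\in\Z^h$ represent an isolated solution modulo $p$, and let $\varpi$ be a uniformizer of $\mathcal O$. Then $F_1,\dots,F_h,\varpi$ is a system of parameters in the regular local ring $\mathcal O[[\rho-\rho^0]]$, hence a regular sequence. So $\mathcal O[[\rho-\rho^0]]/(F_1,\dots,F_h)$ is a nonzero, finite, torsion-free $\mathcal O$-module. Therefore the solutions in the open unit polydisc around $\rho^0$ form a nonempty finite set, and they are isolated. Different sets $\A$ give disjoint polydiscs.
\end{proof}

\section{Exact number of solitary waves for a positive proportion of orders}

\begin{theorem}\label{T1}
For every $n\ge1$ there is a set $\mathcal N$ of degrees, of lower density at least $3/16$ in every arithmetic progression, with the following property. For $N\in\mathcal N$, every $b$ and $\kappa=1,2$, the profiles are finite in number, and their multiplicities add up to exactly
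\[
B=\binom{\lfloor((n+1)N-1)/\kappa\rfloor}{\lfloor(N-1)/\kappa\rfloor}.
\]
For fixed $b$ and large $N\in\mathcal N$, at least $B/N$ of them are distinct.
\end{theorem}

The main point is the next lemma. Note that for an admissible prime the number $g+1=(n+1)N-p$ is coprime to $n+1$.

\begin{lemma}\label{L5}
For every $g\ge0$ with $\gcd(g+1,n+1)=1$ there is a nonzero integer $\Delta_g$, depending only on $n$ and $g$, such that $\log|\Delta_g|=O(e^{1.3g})$ and the following holds. If $p=M-g$ is admissible and $p\nmid\Delta_g$, then $R=s^d$ is the only solution of $R\mid S^\circ$ over $\overline\F_p$, and $N$ is regular.
\end{lemma}

\begin{proof}
Let $R\ne s^d$ be a solution over $\overline\F_p$. Write $R=s^{d-j}R_0$ with
\[
R_0=s^j+r_1s^{j-1}+\dots+r_j,\qquad r_j\ne0,\quad j\ge1 .
\]
By Lemma \ref{L3}, $R_0$ divides $T$, so $j\le g$.

We first remove the dependence of $T$ on $N$. Since $(n+1)N\equiv g+1\pmod p$, we have
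\[
(M)_l\equiv(g)_l,\qquad (n+1)^i(d)_i\equiv e_i:=\prod_{a=1}^i\bigl(g+1-a(n+1)\bigr).
\]
The integers $e_i$ are coprime to $n+1$, and in particular nonzero. For $i\le g$ they divide $e_g$ and are prime to $p$. By \eqref{top}, $T$ is the reduction of
\begin{equation}\label{Tg}
T_{g,j}=\sum_{l=0}^g(n+1)^l(g)_l\,s^{g-l}\,[\zeta^l]\Bigl(1+\sum_{i=1}^j\frac{r_i}{e_i}\zeta^i\Bigr)^{n+1}.
\end{equation}
Now regard $r_1,\dots,r_j$ as indeterminates. Let $\sum_{i=1}^jG_is^{j-i}$ be the remainder of $e_g^{n+1}T_{g,j}$ modulo $R_0$. Then $G_i\in\Z[r_1,\dots,r_j]$ is homogeneous of weight $g-j+i$.

Let $q$ be a prime divisor of $n+1$. Formula \eqref{Tg} gives $T_{g,j}\equiv s^g\pmod q$. So over $\overline\F_q$ the only common zero of $G_1,\dots,G_j$ is the origin. Hence they form a regular sequence modulo $q$, and the quotient ring has the Hilbert series
\[
\prod_{i=1}^j\frac{1-\eta^{g-j+i}}{1-\eta^i},
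\]
which is a polynomial of degree $j(g-j)$. Put $w=j(g-j+1)$, and consider the linear map
\[
(\Phi_1,\dots,\Phi_j)\longmapsto\sum\Phi_iG_i
\]
from homogeneous polynomials of the appropriate weights to polynomials of weight $w$. Since $w>j(g-j)$, it is surjective modulo $q$. Its integer matrix therefore has a nonzero minor $\delta_{g,j}$ whose order is the dimension of the target.

Put $\Delta_g=\prod_{j=1}^g\delta_{g,j}$. If $p\nmid\Delta_g$, the map is also surjective modulo $p$. Then $r_j^{g-j+1}$ lies in the ideal of the $G_i$ modulo $p$. This contradicts $r_j\ne0$ and proves the statement over $\overline\F_p$.

Suppose that $N$ is not regular. By the Nullstellensatz there is a solution $R\ne s^d$ with algebraic roots. Divide all the roots by one of largest $p$-adic absolute value and reduce. This gives a solution different from $s^d$ over $\overline\F_p$, a contradiction.

It remains to estimate $\Delta_g$. The order $L$ of $\delta_{g,j}$ is at most the number of partitions of $w\le(g+1)^2/4$. By \cite[Theorem 14.5]{Apostol},
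\[
L\le e^{\pi\sqrt{2w/3}}\le e^{\pi(g+1)/\sqrt6},\qquad \pi/\sqrt6<1.29 .
\]
The absolute values of the coefficients of $e_g^{n+1}T_{g,j}$ add up to $\exp O(g\log(g+1))$. Division by $R_0$ takes at most $g$ steps, and each step multiplies this sum by at most $j$. So the entries of the matrix obey a bound of the same form. Hadamard's inequality gives $\log|\delta_{g,j}|=O(Lg^2)$, and hence $\log|\Delta_g|=O(e^{1.3g})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal N$ be the set of $N$ that have an admissible prime $p$ with $g\le\frac45\log N$ and $p\nmid\Delta_g$. For such $N$, Lemmas \ref{L2} and \ref{L5} give the exact count. Modulo $p$ the system \eqref{sys} also has no zeros at infinity, so every $\tilde R_\A$ is isolated. Lemma \ref{L4} and inequality \eqref{ratio} then give at least $3^{-g}B\ge B/N$ distinct profiles.

We estimate the density by the standard second moment argument, which goes back to Romanoff. Let $\pi_2(Y;m)$ be the number of primes $p\le Y$ such that $p+m$ is prime. For odd $m$ it is at most $1$. For even $m$ we use the sieve bound \cite[Theorem 3.11]{HR}
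\[
\pi_2(Y;m)\le(4+o(1))\,\mathfrak S(m)\frac Y{\log^2Y}\qquad\text{uniformly in } m,
\]
where $\mathfrak S$ is the Hardy--Littlewood singular series for prime pairs. We also use $\sum_{m\le\Gamma}\mathfrak S(m)\sim\Gamma$ \cite{Gallagher}.

When $N$ runs through an arithmetic progression, $M$ runs through a residue class to some modulus $f$. Put $\Gamma=\frac34\log Y$, and let $v(M)$ be the number of primes in $[M-\Gamma,M]$. Sum over $M\le Y$ in the residue class. Each prime $p\le Y-\Gamma$ is counted $\Gamma/f+O(1)$ times, so
\[
\sum v(M)=\Bigl(\frac34+o(1)\Bigr)\frac Yf .
\]
In the same way,
\[
\sum v(M)\bigl(v(M)-1\bigr)\le2\sum_{1\le m\le\Gamma}\Bigl(\frac{\Gamma-m}f+1\Bigr)\pi_2(Y;m)\le\Bigl(\frac94+o(1)\Bigr)\frac Yf .
\]
Thus $\sum v(M)^2\le(3+o(1))Y/f$. By the Cauchy--Schwarz inequality, $v(M)>0$ for at least $(\frac3{16}-o(1))Y/f$ values of $M$.

Discard the values $M\le Y^{0.99}$. Discard also the values $M=p+g$ with $g\le\Gamma$ and $p\mid\Delta_g$. By Lemma \ref{L5} there are $O(e^{1.3\Gamma})=O(Y^{0.975})$ of the latter. For large $Y$, each remaining $M$ with $v(M)>0$ comes from some $N\in\mathcal N$.
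\end{proof}

Lemma \ref{L5} also shows that for each fixed gap $g$ only finitely many degrees of the form $N=(p+g+1)/(n+1)$, with $p$ prime, can fail to be regular.

\section{Exact solitary waves of the evolution equations of arbitrary order}

When the gap $g$ is large we cannot control $\Delta_g$. The exponential growth rate can nevertheless be found for all orders.

\begin{theorem}\label{T2}
Fix $n$, $b$ and $\kappa$, and let $\nu(N)$ be the number of distinct isolated profiles of degree $N$. There is a constant $c=c(n)$ such that for all sufficiently large $N$
\[
B\exp(-cN^{0.525})\le\nu(N)\le B .
\]
In particular, $\nu(N)^{1/N}\to\bigl((n+1)^{n+1}/n^n\bigr)^{1/\kappa}$.
\end{theorem}

For $n=1$ the limit is $4$ for general equations, and $2$ for purely dispersive equations and for those of Nikolaevskii type.

The upper bound is Lemma \ref{L2}. For the lower bound we show that, for a suitable prime, at least half of the solutions $\tilde R_\A$ are isolated. Let $Z_\A$ be the set of roots in $\Omega$ of the polynomial $\tilde T$ built from $\tilde R_\A$. Put $K=8n+12$.

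\begin{lemma}\label{L6}
If $g=O(N^{0.525})$ and $N$ is large, then $|Z_\A|\le K$ for at least half of the sets $\A$.
\end{lemma}

\begin{proof}
We work over $\overline\F_p$ and put $g_0=\lfloor g/\kappa\rfloor$. If $g_0=0$, then $\tilde T$ is a power of $X$ and there is nothing to prove. Otherwise fix a nonzero $a\in\Omega$.

The value $\tilde T(a)$ is a polynomial $\Psi(\rho_1,\dots,\rho_{g_0})$ of degree at most $n+1$, and $\Psi(0)\ne0$. In terms of the roots $\xi_1,\dots,\xi_h$ of $\tilde R$, it has total degree at most $g_0$ and degree at most $n+1$ in each root.

Regard $\Psi$ as a function on the multiplicative group $U$ of polynomials $1+\rho_1\eta+\dots+\rho_{g_0}\eta^{g_0}$ modulo $\eta^{g_0+1}$. For $i=0,1,2$ put
\[
V_i=\bigl\{u\in U:\ \Psi\bigl(u\,(1-\xi_1\eta)\cdots(1-\xi_i\eta)\bigr)=0\ \text{ for all }\xi_1,\dots,\xi_i\bigr\}.
\]
The set $V_0$ is a proper closed subset of $U$. Let $\mathcal C$ be an irreducible component of $V_i$, where $i\ge1$. The closure of $\bigcup_\xi\mathcal C\,(1-\xi\eta)$ is irreducible, contains $\mathcal C$, and lies in $V_{i-1}$. If it were equal to $\mathcal C$, then $\mathcal C$ would be stable under multiplication by all $1-\xi\eta$. Every element of $U$ is a product of such factors, so we would have $\mathcal C=U$, which is false. Hence $\dim\mathcal C<\dim V_{i-1}$, and $V_2$ is empty or has codimension at least $3$.

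Let $\mathcal V$ be the set of $(\xi_3,\dots,\xi_h)$ for which $\tilde T(a)$ vanishes identically in $\xi_1,\xi_2$. It is the preimage of $V_2$ under the map $\xi\mapsto\prod_{i\ge3}(1-\xi_i\eta)$. Since $h-2\ge g_0$, this map is a finite map followed by a coordinate projection. So $\mathcal V$ is also empty or of codimension at least $3$. It is defined by polynomials of degree at most $g_0$. Three generic linear combinations of them cut out a set containing $\mathcal V$, which is empty or has pure codimension $3$ and degree at most $g_0^3$.

Draw $\xi_3,\dots,\xi_h,\xi_1,\xi_2$ from $\Omega$ at random without replacement. Given the earlier draws, each value has probability at most $1/L$, where $L=|\Omega|-h$. We use the following form of the Schwartz--Zippel bound: such a random point lies on a variety of pure codimension $m$ and degree $\delta$ with probability at most $\delta/L^m$. To prove it, use induction on the number of coordinates and take the variety irreducible. If the first coordinate is constant on it, we gain a factor $1/L$ and the codimension drops by one. Otherwise each section with fixed first coordinate is empty, or has pure codimension $m$ in its hyperplane and degree at most $\delta$.

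So $\mathcal V$ has probability at most $g_0^3/L^3$. Outside $\mathcal V$, the value $\tilde T(a)$ is a nonzero polynomial in $\xi_1,\xi_2$ of degree at most $n+1$ in each. It vanishes with probability at most $2(n+1)/L$. Since $|\Omega|/L\to(n+1)/n\le2$ and $g_0^3=o(L^2)$, the mean value of $|Z_\A|$ is at most
\[
1+|\Omega|\Bigl(\frac{2(n+1)}L+\frac{g_0^3}{L^3}\Bigr)\le4n+6 .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{L7}
Fix $J\ge1$. For every large $N$ there is an admissible prime $p$ with $g=O_J(N^{0.525})$ such that, over $\overline\F_p$, the only solution of $R\mid S^\circ$ with at most $J$ nonzero roots is $R=s^d$. Roots are counted with multiplicity.
\end{lemma}

\begin{proof}
Write $R=s^{d-J}R_0$ with $\deg R_0=J$. By \eqref{top}, $S^\circ=s^{M-(n+1)J}S_0$ with $\deg S_0=(n+1)J$, and $S_0$ vanishes at $s=0$ to at least the order of $R_0$. So $R\mid S^\circ$ implies $R_0\mid S_0$.

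Put $\tau=1/N$. The order $N$ enters $S_0$ only through the quantities
\[
\frac{(M)_l}{(d)_{i_0}\cdots(d)_{i_n}}=\frac{\prod_{a=1}^l(n+1-a\tau)}{\prod_{m=0}^n\prod_{a=1}^{i_m}(1-a\tau)},\qquad i_0+\dots+i_n=l,\quad i_m\le J .
\]
They lie in the ring $\Lambda=\Z[\tau,\prod_{a=1}^J(1-a\tau)^{-1}]$. Take the roots of $R_0$ as homogeneous coordinates. Then the condition $R_0\mid S_0$ defines a closed subscheme of $\mathbb P^{J-1}_\Lambda$.

At $\tau=0$, over $\mathbb C$, the polynomial $S_0(s)$ is proportional to $R_0(s/(n+1))^{n+1}$. A nonzero root of $R_0$ of least modulus is not a root of this polynomial. So this fibre of the subscheme is empty. The image of the subscheme in $\operatorname{Spec}\Lambda$ is closed. Hence some $\Theta\in\Z[\tau]$ with $\Theta(0)\ne0$ vanishes on it, and $\Theta$ depends only on $n$ and $J$.

Thus a prime $p>N$ has the required property unless it divides $N^{\deg\Theta}\Theta(1/N)$. For large $N$ this is a nonzero integer of size $O_J(N^{\deg\Theta})$, so it has a bounded number of prime factors greater than $N$. By \cite{BHP}, the interval $[Y-Y^{0.525},Y]$ contains a prime for every large $Y$. Applying this a bounded number of times below $M$, we find $p$.
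\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $p$ from Lemma \ref{L7} with $J=2K$, and let $|Z_\A|\le K$. We claim that $\tilde R_\A$ is an isolated solution modulo $p$.

Suppose it is not. Then there is an irreducible curve in the space of roots, passing through an ordering $(a_1,\dots,a_h)$ of $\A$, on which $\prod(X-\xi_i)$ divides $\Pi\tilde T$. Let $I$ be the nonempty set of indices for which $\xi_i$ is not constant on the curve. In the function field of the curve these $\xi_i$ are not roots of $\Pi$, so
\begin{equation}\label{div}
\prod_{i\in I}(X-\xi_i)\ \Big|\ \tilde T .
\end{equation}
In particular $a_i\in Z_\A$ for $i\in I$, and so $|I|\le K$.

Choose a place of the function field at which some $\xi_i$ has a pole. Divide all the roots by one whose pole there has the highest order. Relation \eqref{div} is preserved, since $\tilde T$ is homogeneous in $X$ and the roots. Now pass to the residue field. The roots with $i\notin I$ become zero, and at least one root becomes $1$. By \eqref{red} and \eqref{div}, the resulting polynomial $\tilde R$ divides $X^{|\Omega|}\tilde T=\tilde S^\circ$. The corresponding $R$ divides $S^\circ$ and has between $1$ and $2K$ nonzero roots. This contradicts the choice of $p$.

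Lemmas \ref{L4} and \ref{L6} and inequality \eqref{ratio} now give $\nu(N)\ge\frac12\,3^{-g}B$. The limit follows from Stirling's formula.
\end{proof}

\section{Exact solitary waves of the sixth and seventh order evolution equations}

Let us first show that \emph{for $n=1$ every degree $2\le N\le13$ is regular}. If $2N-1$ is prime, we use $g=0$ and $\Delta_0=1$. For $g=2$ formula \eqref{Tg} gives
\[
T=s^2+8r_1s+8r_1^2-16r_2 .
\]
For $j=1$ the condition $R_0\mid T$ reads $r_1^2=0$. For $j=2$ it reads $7r_1=0$, $8r_1^2=17r_2$. So every admissible prime $p=2N-3$ other than $7$ and $17$ proves regularity. This covers $N=8,11,13$.

The remaining case is $N=5$, where we reduce modulo $3$. The number $(9)_l$ is divisible by $9$ for $l\ge1$ and by $27$ for $l\ge4$. The number $(4)_i$ is prime to $3$ for $i\le1$ and contains the factor $3$ exactly once for $2\le i\le4$. By \eqref{top}, $S^\circ\equiv s^9\pmod 3$, and regularity follows as in Lemma \ref{L5}.

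Consider the sixth order equation
\[
u_t+uu_x+\alpha u_{xx}+\beta u_{xxxx}+\gamma u_{xxxxxx}=0 .
\]
Here $N=5$ and $\kappa=2$, so there are exactly $\binom42=6$ profiles, counted with multiplicity. Four real families are reported in \cite{RSK}. The three printed there correspond to
\[
\tilde R=(X-1)(X-4),\qquad (X-1)(X+\tfrac15),\qquad (X-1)(X-9).
\]

Now consider the seventh order equation
\begin{equation}\label{kdv7}
u_t+u^nu_x+\alpha u_{xxx}+\beta u_{xxxxx}+\gamma u_{xxxxxxx}=0 .
\end{equation}
For $n=1$ we have $N=6$ and $\binom52=10$ profiles. They are distinct, by Lemma \ref{L4} with $p=11$. Two of them are given in \cite{RSK}, namely $\tilde R=(X-1)(X-9)$ and $\tilde R=(X-1)(X-4)$. For $n=3$ we have $N=2$ and $B=1$. So there is one profile for each $b$, which accounts for the free parameter in the solution found in \cite{RSK}.

For $n=2$ we have $N=3$ and $B=4$, and we can list all the profiles. Put $E=\frac12-Q$ and $W=E^3+cE$. Since $DE=\frac14-E^2$, the polynomials $f_l=(l-1)!\,\sigma[E^l]$ satisfy
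\[
f_1=1,\qquad f_2=s,\qquad f_{l+1}=sf_l+\tfrac14l(l-1)f_{l-1}.
\]
We obtain $\tilde R=X-X_0$ with $c=-\frac12X_0-\frac14$, and
\[
S=f_9+168c\,f_7+5040c^2f_5+20160c^3f_3 .
\]
The condition $\tilde S(X_0)=0$ becomes
\[
X_0(X_0-1)(1343X_0^2+293X_0+20)=0 .
\]
The root $X_0=1$ gives the kink of \cite{K12,RSK}, and the two complex roots appear in \cite{K12}. For $X_0=0$ we have $S=s^2(s^6-21s^2+20)$. By \eqref{par}, Eq.~\eqref{kdv7} then has the localized solution
\[
u=\pm3\sqrt{-105\gamma}\,k^3\tanh\frac z2\,\operatorname{sech}^2\frac z2,\qquad
\beta=0,\quad\alpha=-21\gamma k^4,\quad\omega=-20\gamma k^7 ,
\]
which is real for $\gamma<0$ and real $k$. It is absent from the list in \cite{RSK}. It agrees with the intermediate formulae of \cite{K12} at $\beta=0$, but is lost there when $k$ is expressed through $\beta$.

\section{Conclusion}

We have counted the exact solutions that the Kudryashov method gives for the class \eqref{pde}, for every power $n$. The count is an explicit binomial coefficient for at least $3/16$ of all pole orders, and its exponential growth rate is determined for all orders. The same holds for the purely dispersive equations and for the equations of Nikolaevskii type, which contain the seventh and sixth order families of \cite{RSK}.

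We have not proved that every $N$ is regular. For the remaining orders, continuous families of profiles with fixed $b$ are therefore not excluded. The exact formula counts multiplicities, and both theorems count complex profiles. The number of real profiles is not determined here.

\end{document}
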